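\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The classification of provability algebras\\ up to recursive isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\DA}{\mathfrak{D}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\maketitle

\begin{abstract}
The provability algebra of a theory is its Lindenbaum algebra together with the operator induced by a provability predicate.
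We classify these algebras up to recursive isomorphism, for all consistent r.e.\ extensions of Peano Arithmetic and all Fefermanian $\Sigma_1$ provability predicates.
For theories that are not $\Sigma_1$-sound, the least $h \leq \infty$ such that $\Box^h \bot$ is provable is a complete invariant, also for abstract isomorphism and for elementary equivalence.
For $\Sigma_1$-sound theories, a complete invariant is given by the growth of the witnesses of provable $\Pi_2$ sentences as a function of the size of their proofs.
The isomorphisms are obtained from the determinacy of finite games on modal formulas.
\end{abstract}

\section{Introduction}

The second incompleteness theorem concerns a theory together with a provability predicate, and modal logic is the usual tool for comparing such pairs.
Kogure and Kurahashi \cite{KK25} survey and extend a programme in which the derivability conditions are weakened and the resulting predicates are distinguished by their provability logics.
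For predicates that come from an r.e.\ axiomatization, this comparison reveals little.
By theorems of Solovay \cite{Sol} and Visser \cite{Vis84}, their logic depends only on the \emph{height} of the theory, the least $h$ such that the theory proves the iterated inconsistency statement $\Box^h\bot$.

The provability logic of a theory $T$ lists only the identities of a richer object, the \emph{provability algebra} $\DA_T$, also called its diagonalizable or Magari algebra \cite{Mag}.
This is the Lindenbaum algebra of $T$ with the operator $\varphi \mapsto \PR_T(\gn{\varphi})$.
A recursive isomorphism from $\DA_T$ to $\DA_U$ is an effective, invertible translation of sentences that respects provability, the connectives and the provability predicates.
When one exists, the two predicates agree in every modal respect.
Without the operator, any two of these algebras are recursively isomorphic, by Pour-El and Kripke \cite{PK}.
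With it they need not be isomorphic, as Shavrukov \cite{Sha93} showed for $\PA$ and $\ZF$.
Sufficient conditions for isomorphism and for non-isomorphism have been published, but to our knowledge no exact criterion has (see \cite{BV,Kol}).

Our main result, Theorem \ref{main}, gives an exact criterion for recursive isomorphism.
It covers all consistent r.e.\ extensions of $\PA$, with the predicate given by any $\Sigma_1$ definition of their axioms.
\begin{itemize}
\item The theories that are not $\Sigma_1$-sound have exactly one algebra of each height.
Thus, within this class, the provability logic determines the whole algebra.
\item The $\Sigma_1$-sound theories are classified by the growth of a function $F_T(k,t)$, which bounds the witnesses, for inputs up to $t$, of the $\Pi_2$ sentences having proofs below $k$.
The criterion is a pair of inequalities in the standard model.
\end{itemize}
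For abstract isomorphisms between $\Sigma_1$-sound theories we obtain a slightly weaker necessary condition.
It shows that the operators $\Box, \Box^2, \Box^3, \ldots$ of one $\Sigma_1$-sound theory give pairwise non-isomorphic algebras.
We also show that every sentence left undecided by the local reflection principle is moved by an automorphism.

Section \ref{Prev} reviews earlier work and states the classification.
Section \ref{Games} introduces the games.
Sections \ref{Suff} and \ref{Nec} prove that the criterion is sufficient and necessary, respectively.

\section{Previous work and the main theorem}\label{Prev}

\subsection{Theories and their provability algebras}

In this paper, a \emph{theory} is a consistent r.e.\ extension $T$ of $\PA$ in the language of arithmetic, equipped with a $\Sigma_1$ formula $\PR_T(x)$ such that:
\begin{enumerate}
\item for every sentence $\varphi$, $T \vdash \varphi$ if and only if $\mathbb{N} \models \PR_T(\gn{\varphi})$;
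\item $\PA$ proves that the set of sentences satisfying $\PR_T(x)$ is closed under first-order consequence.
\end{enumerate}
Up to provable equivalence, these are Feferman's predicates \cite{Fef} for $\Sigma_1$ definitions of axiom sets.
One set of theorems with two different predicates counts as two theories.
We write $\Box_T \varphi$, or $\Box\varphi$, for $\PR_T(\gn{\varphi})$.
The derivability conditions, L\"ob's theorem and formalized $\Sigma_1$-completeness with parameters hold for $\PR_T$, provably in $\PA$ (see \cite{HP}).

The algebra $\DA_T$ consists of the classes $[\varphi]$ of sentences modulo $T$-provable equivalence, with the Boolean operations and $\Box[\varphi] = [\Box_T\varphi]$.
An isomorphism is \emph{recursive} if it is induced by a recursive map on sentences.
Its inverse is then recursive as well, by proof search.

The \emph{height} of $T$ is the least $h$ with $T \vdash \Box^h\bot$, and is $\infty$ if there is none.
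A theory is \emph{$\Sigma_1$-ill} if it is not $\Sigma_1$-sound.
Every $\Sigma_1$-sound theory has infinite height.
Let $\Rfn_T$ be the set of all sentences $\Box_T\varphi \to \varphi$.
The following fact is well known.

\begin{lem}\label{rfn}
If $T$ has infinite height, then $T + \Rfn_T$ is consistent.
\end{lem}
\begin{proof}
Along a chain in a transitive Kripke model, a formula $\Box p \to p$ fails at most once.
Hence $\GL$ proves $\Box \neg \bigwedge_{m<N}(\Box p_m \to p_m) \to \Box^{N+1}\bot$.
So if $T$ refutes a conjunction of $N$ members of $\Rfn_T$, then $T \vdash \Box^{N+1}\bot$.
\end{proof}

\subsection{Known results}

\paragraph{(1) Logics and subalgebras.}
The provability logic of a theory of height $h$ is $\GL + \Box^h\bot$ if $h$ is finite, and $\GL$ otherwise \cite{Sol,Vis84}.
For predicates satisfying weaker conditions, see \cite{KK25,KK26}.
Shavrukov \cite{Sha93b} described the r.e.\ subalgebras of $\DA_T$.

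\paragraph{(2) Non-isomorphism.}
Shavrukov proved that the algebras of $\PA$ and $\ZF$, and of similarly related $\Sigma_1$-sound theories, are neither isomorphic \cite{Sha93} nor elementarily equivalent \cite{Sha97u}.
Adamsson \cite{Ada} showed that two predicates for the same theory can give non-isomorphic algebras.
Kolmakov \cite{Kol} strengthened these results, and showed in particular that the operators $\Box_T$ and $\Box_T\Box_T$ give non-isomorphic algebras.

\paragraph{(3) Isomorphism.}
Shavrukov \cite{Sha97i} proved that two theories have isomorphic algebras if they agree, in a suitably strong sense, on Boolean combinations of $\Sigma_1$ sentences.
This applies to $\ZF$ and G\"odel--Bernays set theory.
He also constructed non-identity automorphisms.

\subsection{The classification}

We take $\Sigma_1$ formulas in the form $\exists y\, \delta$ and $\Pi_2$ sentences in the form $\forall x \exists y\, \delta$, with $\delta \in \Delta_0$.
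Statements with several existential quantifiers are brought into this form by bounding them all by a new one.
Thus a witness bounds all the numbers whose existence is asserted.
The least witness of a true $\Sigma_1$ sentence $\sigma$ is denoted by $|\sigma|$.
We write $T \vdash_k \varphi$ if the G\"odel number of $\varphi$ is at most $k$ and $\Box_T\varphi$ has a witness at most $k$.

\begin{defn}\label{order}
Let $F_T(k,t)$ be the least $m$ such that $\forall x \leq t\, \exists y \leq m\, \delta(x,y)$ holds for every $\Pi_2$ sentence with $T \vdash_k \forall x \exists y\, \delta(x,y)$.

For $\Sigma_1$-sound theories $T$ and $U$, we write $U \preceq T$ if there is a total recursive function $r$ such that, for all true $\Sigma_1$ sentences $\sigma$ and $\sigma'$,
\begin{equation}\label{growth}
F_U(|\sigma|, |\sigma'|) \leq F_T\bigl(\max\{F_T(r(\sigma), |\sigma|),\, r(\sigma')\},\ |\sigma'|\bigr).
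\end{equation}
\end{defn}

In $\PA$, we treat $F_T$ as a partial function, defined by means of the truth predicate for $\Delta_0$ formulas.

\begin{lem}\label{F}
\leavevmode
\begin{enumerate}
\item $\PA \vdash \forall k\, \PR_T(\gn{F_T(\dot{k}, \cdot) \text{ is total}})$.
In particular, $T$ proves that $F_T(\num{k}, \cdot)$ is total, for each $k \in \omega$.
\item Let $T$ be $\Sigma_1$-sound.
Then $F_T$ is total, recursive and monotone in both arguments.
From a $\Sigma_1$ formula $\theta$ with $T \vdash \forall x \exists y\, \theta(x,y)$, one can compute $k$ such that for every $x$, $\theta(x,y)$ is true for some $y \leq F_T(k,x)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Argue in $\PA$.
The finitely many $\Pi_2$ sentences $\pi$ with $T \vdash_k \pi$ are provable, and by $\Sigma_1$-completeness it is provable that there are no others.
Totality follows from these sentences by the Tarski biconditionals for $\Delta_0$ formulas and collection, which are available in a fixed finite fragment of $\PA$.

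2. The first assertion is clear.
For the second, search for $k$ such that the $\Pi_2$ form $\pi$ of $\forall x \exists y\,\theta$ satisfies $T \vdash_k \pi$.
\end{proof}

In particular, $U \preceq T$ holds, with $r$ constant, whenever
\begin{equation}\label{simple}
F_U(k,t) \leq F_T(g(k), t) \quad \text{for all } k, t
\end{equation}
for some provably total recursive function $g$ of $T$.
Condition (\ref{growth}) is a local form of (\ref{simple}), in which the bound may depend on the sentences that name $k$ and $t$.

\begin{thm}[The classification theorem]\label{main}
For any theories $T$ and $U$, the algebras $\DA_T$ and $\DA_U$ are recursively isomorphic if and only if one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] $T$ and $U$ are $\Sigma_1$-ill and have the same height;
\item[\textup{(S)}] $T$ and $U$ are $\Sigma_1$-sound, $T \preceq U$ and $U \preceq T$.
\end{enumerate}
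\end{thm}

\section{Modal games}\label{Games}

Let $\MF$ be the set of modal formulas in the variables $p_0, p_1, \ldots$.
There are two players, $0$ and $1$, and $p_m$ belongs to player $m \bmod 2$.
Fix a primitive recursive chain $\emptyset = \Phi_0 \subseteq \Phi_1 \subseteq \cdots$ of finite sets with union $\MF$, such that $\Phi_n$ is closed under subformulas and contains no variable $p_m$ with $m \geq n$.

For $X \subseteq \MF$, a binary string $v$ of length $n$, and $A \in \Phi_n$, define $(X,v) \models A$ by the Boolean clauses together with
\[
(X,v) \models p_m \iff v(m) = 1, \qquad (X,v) \models \Box B \iff B \in X.
\]
A \emph{record} is a finite sequence $\Lambda$ of \emph{entries} $(A,i)$, where $A \in \MF$ and the player $i$ is called the \emph{owner} of the entry.
The set of formulas in $\Lambda$ is denoted by $\langle\Lambda\rangle$.
Player $i$ is \emph{at fault} in $(\Lambda, X, v)$ if some entry of $\Lambda$ is false under $(X,v)$ and the first false entry is owned by $i$.

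\begin{defn}
Let $\langle\Lambda\rangle \subseteq \Phi_n$.
\begin{itemize}
\item In the \emph{valuation game} $V_n(\Lambda, X)$, the bits $v(0), \ldots, v(n-1)$ are chosen in this order, $v(m)$ by player $m \bmod 2$.
A player who is at fault in $(\Lambda,X,v)$ loses the play, and the other wins it.
If nobody is at fault, the play is a draw.
\item The \emph{announcement game} $G_n(\Lambda)$ proceeds in rounds.
In each round, first player $0$ and then player $1$ either passes or \emph{announces} a formula of $\Phi_n$ that is not yet in the record.
An announced formula is appended to the record, with the announcing player as its owner.
After the first round in which both pass, they play $V_n(\Lambda', \langle\Lambda'\rangle)$, where $\Lambda'$ is the current record.
\end{itemize}
\end{defn}

Both games are finite and have perfect information, so their values and optimal moves are primitive recursively computable.
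We say that a player \emph{wins} a game if he has a winning strategy, and \emph{loses} it if his opponent has one.

A strategy of player $j$ for valuation games is a function $\rho$ from the strings of length congruent to $j$ modulo $2$ into $\{0,1\}$.
A string $v$ \emph{follows} $\rho$ if each of $j$'s bits in $v$ is the value of $\rho$ at the preceding segment.
The strategy is \emph{safe} in $V_n(\Lambda,X)$ if $j$ is not at fault for any $v$ of length $n$ following it.
A player who does not lose a valuation game has a safe strategy in it.
Note that $V_n(\Lambda,X)$ depends on $X$ only through $X \cap \Phi_n$.

The next two lemmas are provable in $\PA$, for arithmetically definable data.

\begin{lem}\label{run}
Suppose that player $j$ does not lose $G_n(\Lambda)$.
Let the rounds be played forever, even after both players pass, with $j$ always making a move that is optimal for the current situation.
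Then the record is eventually equal to some $\Lambda'$, and $j$ does not lose $V_n(\Lambda', \langle\Lambda'\rangle)$.
The same holds with ``wins'' in place of ``does not lose''.
\end{lem}
\begin{proof}
The record stabilizes because $\Phi_n$ is finite.
Consider the value for $j$ of the announcement game starting from the current record.
A round containing an announcement does not lower this value, because $j$ moves optimally.
A round of two passes leaves it unchanged.
Once the record is $\Lambda'$, both players pass.
In $G_n(\Lambda')$ these passes lead to $V_n(\Lambda', \langle\Lambda'\rangle)$, and $j$'s pass is optimal.
\end{proof}

\begin{lem}\label{limit}
Let $n_0 \leq n_1 \leq \cdots$, let each record $\Lambda_s$ be an initial segment of $\Lambda_{s+1}$, and let $\langle\Lambda_s\rangle \subseteq \Phi_{n_s}$.
Fix $X$ and $j$, and put $V_s = V_{n_s}(\Lambda_s, X)$.
\begin{enumerate}
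\item A strategy that is safe in $V_s$ is safe in all earlier games.
A strategy that is winning in $V_s$ is winning in all later games.
\item There is an arithmetically definable strategy $\rho$ of player $j$ which, for every $s$, is safe in $V_s$ if $j$ does not lose $V_s$, and is winning in $V_s$ if $j$ wins $V_s$.
\end{enumerate}
\end{lem}
\begin{proof}
1. A first false entry remains the first false entry when the record and the string are extended.
Moreover, every string following a strategy has arbitrarily long extensions following it.

2. If $j$ wins some $V_s$, take the least such $s$ and the first winning strategy in $V_s$, with value $0$ on longer strings.
It is as required, by Clause 1.
Otherwise, let $S$ be the set of all $s$ such that $j$ does not lose $V_s$.
Go through the strings in a fixed order.
At each of them, give $\rho$ the least value such that, for every $s \in S$, the finite part defined so far extends to a strategy that is safe in $V_s$.
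Such a value exists: if the two values failed for $s$ and $s'$ respectively, the previous finite part would fail for $\max\{s,s'\}$.
Each $V_s$ involves only finitely many strings, so $\rho$ is safe in $V_s$ for all $s \in S$.
\end{proof}

\section{The construction of isomorphisms}\label{Suff}

In this section we prove that the conditions (I) and (S) are sufficient.
We give each of two theories $T_0, T_1$ an arithmetical interpretation of $\MF$ and make the two interpretations validate the same formulas.
Inside $T_i$, the moves of player $i$ are given by the actual proofs and the actual truth values of sentences, while player $1-i$ is simulated.
The simulated player never has a winning strategy in the standard model, since otherwise $T_i$ would prove too much about its own unsoundness.
By determinacy, his opponent has a non-losing strategy, and this is what the other theory needs for its simulation.

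The alternating choice of truth values comes from Pour-El and Kripke \cite{PK}.
The use of a process that copies actual proofs until an anomaly appears, and then changes to a second procedure, follows Guaspari and Solovay \cite{GS} and Kogure and Kurahashi \cite{KK25}.
Games in which two players enumerate sets go back to Lachlan \cite{Lac}.

\begin{thm}\label{iso}
If $T_0$ and $T_1$ satisfy \textup{(I)} or \textup{(S)}, then $\DA_{T_0}$ and $\DA_{T_1}$ are recursively isomorphic.
\end{thm}

\begin{proof}
We write $\PR_i$, $\Box_i$ and $F_i$ for $\PR_{T_i}$, $\Box_{T_i}$ and $F_{T_i}$.
Throughout the proof, $\{i,j\} = \{0,1\}$.
A statement is \emph{$i$-provable} if it satisfies $\PR_i$, its parameters being written as numerals.

Let $h$ be the common height of the two theories.
Let $Z$ be the modal formula $\Box^{h-1}\bot$ if $h$ is finite, and $\top$ otherwise.
We may assume $Z \in \Phi_1$.
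In case (S), fix a recursive function $r$ witnessing both $T_0 \preceq T_1$ and $T_1 \preceq T_0$.

We shall define a \emph{common sequence} $(n_s, \Lambda_s)_{s}$ of numbers and records.
For each $i$, we shall also define a sequence $(n^i_s, \Lambda^i_s)_{s}$, called \emph{side $i$}, and a strategy $\rho_i$ of player $j$.
Put
\[
X^i = \bigcup_s \langle\Lambda^i_s\rangle, \qquad V^i_s = V_{n^i_s}(\Lambda^i_s, X^i).
\]
The sequences are primitive recursive in $s$ and in the G\"odel numbers of the formulas describing them, and $\rho_i$ is arithmetically defined from the sequences.
The self-reference is therefore justified by the formalized recursion theorem.

\paragraph{The interpretations.}
Let $\xi_0, \xi_1, \ldots$ be a primitive recursive enumeration of all sentences.
The map $f_i$ from $\MF$ to sentences commutes with the connectives and satisfies $f_i(\Box A) = \Box_i f_i(A)$.
For a string $w$, let $\chi^i_w$ be the conjunction of the sentences $f_i(p_m)$ with $w(m)=1$ and the sentences $\neg f_i(p_m)$ with $w(m)=0$.
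Define by recursion
\[
f_i(p_{2m+i}) = \xi_m, \qquad
f_i(p_{2m+j}) = \bigvee_{w \in \{0,1\}^{2m+j}} \bigl(\chi^i_w \land \rho_i(\num{w}) = 1\bigr).
\]
By the choice of $Z$, we have $T_i \vdash \Box_i f_i(Z)$.
For $A \in \MF$, let $H^i_A$ be the sentence
\[
\gn{A} \in X^i \to \Box_i f_i(A).
\]
In case (S) we also use $\Sigma_1$ sentences $\sigma^i_A$, which are specified below.

\paragraph{The common sequence.}
Let $n_0 = 0$ and let $\Lambda_0$ be empty.
To obtain $\Lambda_{s+1}$ from $\Lambda_s$, go through the formulas $A \in \Phi_{n_s} \setminus \langle\Lambda_s\rangle$ in a fixed order.
If $T_i \vdash_s f_i(A)$ for some $i$, append $(A,i)$ for the least such $i$.
We then say that $A$ \emph{enters} at stage $s+1$.

Put $n_{s+1} = n_s + 1$ if the following hold for both $i$ and all $A \in \Phi_{n_s+1}$:
\begin{itemize}
\item $T_i \vdash_s H^i_A$;
\item in case (S), the computation of $r(\sigma^i_A)$ halts within $s$ steps.
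\end{itemize}
Otherwise put $n_{s+1} = n_s$.

A stage $s$ with $n_s>0$ is \emph{unbalanced} if some player $l$ wins $G_{n_s}(\Lambda_s \cat (Z,l))$, and \emph{balanced} otherwise.
If $\Lambda_s$ is empty, then $s$ is balanced, since the opponent of $l$ can always pass.

\paragraph{The alarms.}
In case (I), fix a false $\Sigma_1$ sentence provable in $T_i$.
The \emph{$i$-alarm rings} at stage $u$ if this sentence has a witness at most $u$.

In case (S), call a stage $t$ \emph{$(a,j)$-calm} if $j$ does not lose $V_{n_a}(\Lambda_a, \langle\Lambda_t\rangle)$.
Using the notion of switching defined next, consider the following $\Pi_2$ and $\Sigma_1$ sentences:
\begin{align*}
\pi^j_a &: \quad \forall b\, \exists t \geq b\, (\text{side $j$ has switched by stage $t$, or $t$ is $(a,j)$-calm}),\\
\sigma^j_A &: \quad \exists y\, \exists a \leq y\, (\text{$A$ enters at stage $a$, and } T_j \vdash_y \pi^j_a).
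\end{align*}
Define the partial recursive function
\[
d_i(A,B) = F_i\bigl(\max\{F_i(r(\sigma^j_A), |\sigma^j_A|),\, r(\sigma^j_B)\},\ |\sigma^j_B|\bigr).
\]
The \emph{$i$-alarm rings} at stage $u$ if there are formulas $A$ and $B$, entering at stages $a \leq b \leq u$ respectively, such that $d_i(A,B)$ is computed within $u$ steps, $d_i(A,B) < u$, and no $t$ with $b \leq t \leq u$ is $(a,j)$-calm.

In both cases, a stage $s>0$ is \emph{$i$-critical} if $n_{s-1} > 0$ and either $s$ is unbalanced or the $i$-alarm rings at $s$.
Side $i$ \emph{switches} at the least $i$-critical stage, if there is one.

\paragraph{Procedure 1.}
At the stages $s$ before side $i$ switches, put $(n^i_s, \Lambda^i_s) = (n_s, \Lambda_s)$.
If side $i$ never switches, let $\rho_i$ be the strategy of player $j$ given by Lemma \ref{limit}.2 for the games $V^i_s$.

\paragraph{Procedure 2.}
Suppose that side $i$ switches at stage $s$.

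\medskip

Case A. Player $j$ wins $G_{n_s}(\Lambda_s \cat (Z,j))$.
Put $(n^i_s, \Lambda^i_s) = (n_s, \Lambda_s \cat (Z,j))$.

\medskip

Case B. Otherwise.
Put $(n^i_s, \Lambda^i_s) = (n_{s-1}, \Lambda_{s-1} \cat (Z,i))$.
The stage $s-1$ is balanced: if $n_{s-2} > 0$, this is because $s-1$ is not $i$-critical, and if $n_{s-2}=0$, then $\Lambda_{s-1}$ is empty.
Hence $j$ does not lose $G_{n^i_s}(\Lambda^i_s)$.

\medskip

From now on $n^i_t$ keeps the value $n = n^i_s$, and at each stage $t > s$ the record of side $i$ is updated by one round, as in Lemma \ref{run}.
Player $i$ announces the first $A \in \Phi_n$ outside the record with $T_i \vdash_t f_i(A)$, and passes if there is none.
Player $j$ makes the first optimal move.
Let $\rho_i$ be the first optimal strategy of $j$ in the valuation game of the final record, with value $0$ on longer strings.

This completes the construction.

\begin{cl}\label{c1}
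$\PA$ proves the following.
\begin{enumerate}
\item If $A \in \Phi_{n^i_s}$ and $f_i(A)$ is $i$-provable, then $A \in X^i$.
\item If $A \in \Phi_{n^i_s}$, then $H^i_A$ is $i$-provable.
\item If side $i$ switches, then $\rho_i$ is safe in every $V^i_s$.
In Case A, it is winning in $V^i_s$ for all large $s$.
\end{enumerate}
\end{cl}
\begin{proof}
The numbers $n^i_s$ never decrease, and each $\Lambda^i_s$ is an initial segment of $\Lambda^i_{s+1}$.
Clause 1 holds because both procedures eventually record such a formula $A$.
Clause 2 holds because each $n^i_s$ equals some $n_t$.
Clause 3 follows from Lemmas \ref{run} and \ref{limit}.1.
\end{proof}

\begin{cl}\label{c2}
$\PA$ proves that, for all $s$, all strings $v$ of length $n^i_s$ and all $A \in \Phi_{n^i_s}$, the following sentences are $i$-provable:
\[
\chi^i_v \to \text{``$v$ follows $\rho_i$''}, \qquad
\chi^i_v \to \bigl(f_i(A) \leftrightarrow \text{``$(X^i,v) \models A$''}\bigr).
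\]
\end{cl}
\begin{proof}
Argue in $\PA$.
Let $p_m$ belong to $j$, where $m < n^i_s$, and let $w$ be the initial segment of $v$ of length $m$.
Under $\chi^i_v$, the sentence $f_i(p_m)$ is propositionally equivalent to $\rho_i(\num{w}) = 1$.
So $\chi^i_v$ implies $\rho_i(\num{w}) = v(m)$, which gives the first sentence.

For the second, use induction on $A$.
The cases of variables and connectives are immediate.
For $A = \Box B$, we need $\Box_i f_i(B) \leftrightarrow \gn{B} \in X^i$ to be $i$-provable.
The implication from right to left is $i$-provable by Claim \ref{c1}.2.
The converse follows inside $\PR_i$ from Claim \ref{c1}.1, which is a theorem of $\PA$, and the true $\Sigma_1$ statement $B \in \Phi_{n^i_s}$.
\end{proof}

\begin{cl}\label{c3}
$\PA$ proves the following.
Suppose that $f_i(A)$ is $i$-provable for every entry $(A,i)$ of $\Lambda^i_s$ owned by $i$.
\begin{enumerate}
\item It is $i$-provable that $\rho_i$ is not winning in $V^i_s$.
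\item If it is $i$-provable that $\rho_i$ is safe in $V^i_s$, then $f_i(A)$ is $i$-provable for all $A \in \langle\Lambda^i_s\rangle$.
\end{enumerate}
\end{cl}
\begin{proof}
The disjunction of the sentences $\chi^i_v$, for $v$ of length $n^i_s$, is a tautology.
So we may reason inside $\PR_i$ under the assumption $\chi^i_v$, for each $v$ separately.
By Claim \ref{c2}, $v$ follows $\rho_i$, and all entries owned by $i$ are true under $(X^i,v)$.
Thus $i$ is not at fault, and $\rho_i$ is not winning.
If $\rho_i$ is safe, then $j$ is not at fault either.
Then every $A \in \langle\Lambda^i_s\rangle$ is true under $(X^i,v)$, and $f_i(A)$ follows by Claim \ref{c2}.
\end{proof}

\begin{cl}\label{c4}
In case \textup{(S)}, $\PA$ proves that $\pi^j_a$ is $j$-provable for every $a$.
Hence $\PA$ proves that $\sigma^j_A$ is true whenever $A$ enters.
\end{cl}
\begin{proof}
Argue in $\PA$.
If side $j$ switches, then this is $j$-provable by $\Sigma_1$-completeness, and so is $\pi^j_a$.
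Otherwise $(n^j_a, \Lambda^j_a) = (n_a, \Lambda_a)$.
By Claim \ref{c3}.1 for side $j$, it is $j$-provable that the strategy $\rho_j$ of player $i$ is not winning in $V_{n_a}(\Lambda_a, X^j)$.

Now reason inside $\PR_j$.
If side $j$ switches, then $\pi^j_a$ holds.
If it does not, then $\rho_j$ is given by Lemma \ref{limit}.2, so $i$ does not win $V_{n_a}(\Lambda_a, X^j)$.
For all large $t$ we have $\langle\Lambda_t\rangle \cap \Phi_{n_a} = X^j \cap \Phi_{n_a}$.
All these $t$ are $(a,j)$-calm, and again $\pi^j_a$ holds.
\end{proof}

\begin{cl}\label{c5}
$T_i \vdash H^i_A$ for every $A \in \MF$.
\end{cl}
\begin{proof}
Argue in $T_i$.
Suppose $A \in X^i$, and let $a$ be least with $A \in \langle\Lambda^i_a\rangle$.
For every entry $(B,i)$ of $\Lambda^i_a$, the sentence $f_i(B)$ is $i$-provable.
This holds by construction, except for the entry $(Z,i)$ of Case B, for which we use $T_i \vdash \Box_i f_i(Z)$.
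By Claim \ref{c3}.2, it suffices to show that the safety of $\rho_i$ in $V^i_a$ is $i$-provable.

If side $i$ switches, this follows from $\Sigma_1$-completeness and Claim \ref{c1}.3.
In case (I), side $i$ does switch: some $n_s$ is positive since $X^i \neq \emptyset$, and the $i$-alarm rings at all large stages.

It remains to treat case (S) when side $i$ does not switch.
Then $A$ enters at stage $a$, and $\sigma^j_A$ is true by Claim \ref{c4}.
Since $A$ is a standard formula, $r(\sigma^j_A)$ is a standard number.
So $k = F_i(r(\sigma^j_A), |\sigma^j_A|)$ exists, by Lemma \ref{F}.1.
For every $B \in \Phi_{n_a}$, the value $r(\sigma^j_B)$ exists by the definition of $n_a$.
By Lemma \ref{F}.1 again, it is $i$-provable that
\[
F_i(\max\{k, r(\sigma^j_B)\}, \cdot) \text{ is total.}
\]
By $\Sigma_1$-completeness and Claim \ref{c4}, it is therefore $i$-provable that $d_i(A,B)$ is defined for every $B \in \Phi_{n_a}$ that enters.

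Now reason inside $\PR_i$.
If side $i$ switches, then $\rho_i$ is safe by Claim \ref{c1}.3.
Suppose that it does not.
Among the formulas in $X^i \cap \Phi_{n_a}$, let $B$ be one that enters last, say at stage $b$.
Then $b \geq a$, and $\langle\Lambda_t\rangle \cap \Phi_{n_a} = X^i \cap \Phi_{n_a}$ for all $t \geq b$.
If $j$ lost $V^i_a$, then no $t \geq b$ would be $(a,j)$-calm.
Since $d_i(A,B)$ is defined, the $i$-alarm would ring at all large stages, and side $i$ would switch.
Thus $j$ does not lose $V^i_a$, and $\rho_i$ is safe in it by Lemma \ref{limit}.2.
\end{proof}

The remaining claims concern the standard model.
Claims \ref{c1}--\ref{c4} are true there, being theorems of $\PA$.

\begin{cl}\label{c6}
In the standard model, neither side switches.
\end{cl}
\begin{proof}
Suppose that $u$ is the least stage that is critical for some side.

Assume first that $u$ is unbalanced, so that it is critical for both sides.
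Choose $j$ winning $G_{n_u}(\Lambda_u \cat (Z,j))$.
Then side $i$ switches at $u$ in Case A, and $\PA$ proves this fact.

If $h$ is finite, apply Claim \ref{c3}.2 to $\Lambda^i_u$.
The entries owned by $i$ lie in $\Lambda_u$, so their interpretations are theorems of $T_i$.
Also $T_i$ proves that $\rho_i$ is safe, by Claim \ref{c1}.3.
Hence $T_i \vdash f_i(Z)$, that is, $T_i \vdash \Box_i^{h-1}\bot$.
This contradicts the definition of $h$.

If $h = \infty$, use the second part of Claim \ref{c1}.3.
The theory $T_i$ proves that every string of length $n_u$ following $\rho_i$ falsifies some formula in $X^i \subseteq \Phi_{n_u}$.
By Claims \ref{c2} and \ref{c5},
\[
T_i \vdash \bigvee_{A \in \Phi_{n_u}} \bigl(\Box_i f_i(A) \land \neg f_i(A)\bigr).
\]
This contradicts Lemma \ref{rfn}.

So $u$ is balanced, and some $i$-alarm rings at $u$.
This is impossible in case (I).
In case (S), let $A, B, a, b$ be as in the definition of the alarm.
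The sentences $\sigma^j_A$ and $\sigma^j_B$ are true, $T_j \vdash_{|\sigma^j_A|} \pi^j_a$, and $b \leq |\sigma^j_B|$.
By the definition of $F_j$ and by $T_j \preceq T_i$, there is $t$ with
\[
b \leq t \leq F_j(|\sigma^j_A|, |\sigma^j_B|) \leq d_i(A,B) < u
\]
such that either side $j$ has switched by stage $t$ or $t$ is $(a,j)$-calm.
The first alternative contradicts the choice of $u$.
The second contradicts the ringing of the alarm.
\end{proof}

\begin{cl}\label{c7}
For each $i$ and each $A \in \MF$, $T_i \vdash f_i(A)$ if and only if $A$ enters.
\end{cl}
\begin{proof}
By Claim \ref{c5}, and the totality of $r$ in case (S), the numbers $n_s$ tend to infinity.
So $A$ enters if $T_i \vdash f_i(A)$.

Conversely, let $A \in \langle\Lambda_s\rangle$.
By Claim \ref{c6}, $\Lambda^i_s = \Lambda_s$.
In case (S), $T_i$ proves $\gn{A} \in X^i$, and so it proves $\Box_i f_i(A)$ by Claim \ref{c5}.
By $\Sigma_1$-soundness, $T_i \vdash f_i(A)$.
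In case (I), $T_i$ proves that side $i$ switches, and hence that $\rho_i$ is safe in $V^i_s$.
Claim \ref{c3}.2 gives $T_i \vdash f_i(A)$.
\end{proof}

By Claim \ref{c7}, $T_0 \vdash f_0(A \leftrightarrow B)$ if and only if $T_1 \vdash f_1(A \leftrightarrow B)$.
Every sentence is in the range of both $f_0$ and $f_1$.
Hence $[f_0(A)] \mapsto [f_1(A)]$ is a well-defined bijection from $\DA_{T_0}$ onto $\DA_{T_1}$.
It commutes with the Boolean operations and with $\Box$, and it is induced by the recursive map $\xi_m \mapsto f_1(p_{2m})$.
\end{proof}

For example, let $T$ be $\Sigma_1$-sound and let $U$ be obtained by adding an r.e.\ set $P$ of true $\Pi_1$ sentences, with the evident predicate.
Provably in $\PA$, every theorem of $T$ is a theorem of $U$, and if $U \vdash \forall x \exists y\, \delta$, then for some finite $P_0 \subseteq P$,
\[
T \vdash \forall x \exists y\, (\delta(x,y) \lor \text{$y$ is a counterexample to a member of $P_0$}).
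\]
The added disjunct is always false.
By collection, (\ref{simple}) holds in both directions, so $\DA_T$ and $\DA_U$ are recursively isomorphic.
Thus consistency strength is not an invariant of the algebra.

A small change in the construction produces automorphisms that move a prescribed element.

\begin{thm}\label{auto}
If $T + \Rfn_T$ proves neither $\varphi$ nor $\neg\varphi$, then some recursive automorphism of $\DA_T$ moves $[\varphi]$.
In particular, $[\varphi]$ is not definable in $\DA_T$ without parameters.
\end{thm}
\begin{proof}
Run the construction with $T_0 = T_1 = T$.
Let $p$ and $q$ be the variables of players $0$ and $1$ with $f_0(p) = \varphi = f_1(q)$.
Let $G'_n(\Lambda)$ be $G_n(\Lambda)$ with the draws resolved as follows: if nobody is at fault, then player $1$ wins when $p$ is true, and player $0$ wins when $p$ is false.

Declare a stage $s$ critical for both sides also when $(p \leftrightarrow q) \in \langle\Lambda_s\rangle$.
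Add to Procedure 2 a Case C, which takes precedence over Case B.
It applies when $s$ is balanced, $(p \leftrightarrow q) \in \langle\Lambda_s\rangle$, and $j$ wins $G'_{n_s}(\Lambda_s)$.
In this case side $i$ continues from $(n_s,\Lambda_s)$, and both $j$'s moves and $\rho_i$ are chosen optimally for the modified game.
Lemma \ref{run} holds for $G'$ with the same proof, and a winning strategy for the modified valuation game is safe.
So Claims \ref{c1}--\ref{c5} are unaffected.

In Claim \ref{c6} there is one new possibility: $u$ is balanced and $(p \leftrightarrow q) \in \langle\Lambda_u\rangle$.
Some player $j$ wins $G'_{n_u}(\Lambda_u)$, and then side $i$ switches in Case C.
Reason in $T + \Rfn_T$, and let $v$ be the string of length $n_u$ such that $\chi^i_v$ holds.
By Claims \ref{c2} and \ref{c5}, $v$ follows $\rho_i$ and all formulas in $X^i$ are true under $(X^i,v)$.
So $p$ has truth value $j$, and so does $q$.
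Thus $T + \Rfn_T$ decides both $f_i(p)$ and $f_i(q)$.
One of these is $\varphi$, a contradiction.

Hence Claims \ref{c6} and \ref{c7} hold, and $p \leftrightarrow q$ never enters.
The resulting automorphism sends $[\varphi]$ to $[f_1(p)]$, which differs from $[f_1(q)] = [\varphi]$.
\end{proof}

Theorem \ref{auto} applies even to elements in the range of $\Box$.
For $T = \PA$, one can take $\varphi = \Box\sigma$, where $\sigma$ says that $\PA + \Rfn_{\PA}$ is inconsistent.

\section{The necessity of the conditions}\label{Nec}

In this section we recover the invariants from the algebra.
We build on two ideas of Shavrukov \cite{Sha93}: a single sentence can code an r.e.\ sequence along the sentences $\Box^n\bot$, and provable disjunctions of $\Sigma_1$ sentences carry information about growth rates.
The first lemma is the Friedman--Goldfarb--Harrington theorem (see \cite{Vis05}) together with a uniform version of it.
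Let $\sigma_0, \sigma_1, \ldots$ be a primitive recursive enumeration of the $\Sigma_1$ sentences, and let $\lambda^T_n$ be $\Box_T^{n+1}\bot \land \neg \Box_T^n \bot$.

\begin{lem}\label{FGH}
Let $T$ be a theory.
\begin{enumerate}
\item For each $n$ there is a sentence $\varphi$ with $\PA \vdash \Box_T\varphi \leftrightarrow \sigma_n \lor \Box_T\bot$.
\item There is a sentence $\alpha$ with $\PA \vdash \Box_T(\lambda^T_n \to \alpha) \leftrightarrow \sigma_n \lor \Box_T^{n+1}\bot$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S(x)$ be a $\Sigma_1$ formula saying that $\sigma_x$ is true.
By the Fixed Point Theorem, let $\zeta(x)$ say that $S(x)$ has a witness $y$ such that $\PR_T(\gn{\lambda^T_x \to \zeta(\dot{x})})$ has no witness below $y$.
We claim that
\[
\PA \vdash \Box(\lambda^T_n \to \zeta(\num{n})) \leftrightarrow \sigma_n \lor \Box\neg\lambda^T_n.
\]
Argue in $\PA$.
Clearly $\Box\neg\lambda^T_n$ implies the left side.
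If $\sigma_n$ holds, then either the left side holds or $\zeta(\num{n})$ does, and the latter yields the left side by $\Sigma_1$-completeness.
Conversely, suppose that the left side has a witness $y$ and $\sigma_n$ fails.
Then it is provable that $y$ is such a witness and that $S(\num{n})$ has no witness up to $y$.
This gives $\Box\neg\zeta(\num{n})$, and hence $\Box\neg\lambda^T_n$.

The same argument with $\top$ in place of $\lambda^T_n$ proves Clause 1.
For Clause 2, let $\alpha$ say that there is a least $x$ with $\PR_T(\gn{\Box^x\bot})$ and that it satisfies $\zeta(x)$.
Then $\PA \vdash \lambda^T_n \to (\alpha \leftrightarrow \zeta(\num{n}))$.
Finally, $\PA \vdash \Box\neg\lambda^T_n \leftrightarrow \Box^{n+1}\bot$ by L\"ob's theorem.
\end{proof}

\begin{cor}[The $\Sigma_1$-ill theories]\label{ill}
If $T$ is $\Sigma_1$-ill and $U$ is any theory, then the following are equivalent:
\begin{enumerate}
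\item $\DA_T$ and $\DA_U$ are recursively isomorphic.
\item $\DA_T$ and $\DA_U$ are isomorphic.
\item $\DA_T$ and $\DA_U$ are elementarily equivalent.
\item $U$ is $\Sigma_1$-ill and has the same height as $T$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{iso}, only $(3 \Rightarrow 4)$ needs proof.
The height is determined by the equations $\Box^n 0 = 1$ that hold in the algebra.
The algebra of a $\Sigma_1$-sound theory satisfies $\forall x\,(\Box x = 1 \to x = 1)$.
The algebra of a $\Sigma_1$-ill theory does not, by Lemma \ref{FGH}.1 applied to a false provable $\Sigma_1$ sentence.
\end{proof}

\begin{thm}\label{nec}
Let $T$ and $U$ be $\Sigma_1$-sound, and let $e \colon \DA_T \to \DA_U$ be an isomorphism.
\begin{enumerate}
\item There is a total recursive function $r$ such that, for all true $\Sigma_1$ sentences $\sigma$ and $\sigma'$,
\begin{equation}\label{weak}
F_U(|\sigma|, |\sigma'|) \leq F_T\bigl(F_T(r(\sigma,\sigma'), |\sigma|),\ |\sigma'|\bigr).
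\end{equation}
\item If $e$ is recursive, then $U \preceq T$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $e$ can be approximated effectively on $\Sigma_1$ sentences, even when it is not recursive.

\begin{cl}\label{transfer}
There are recursive maps $\sigma \mapsto \sigma^+$ and $\tau \mapsto \tau^-$ on $\Sigma_1$ sentences which preserve truth values and satisfy $e[\sigma] \leq [\sigma^+]$ and $[\tau] \leq e[\tau^-]$.
\end{cl}
\begin{proof}
Take $\alpha$ for $T$ as in Lemma \ref{FGH}.2, and fix $\beta$ with $e[\alpha] = [\beta]$.
Let $\sigma_n^+$ be $\Box_U(\lambda^U_n \to \beta)$.
Then $e[\sigma_n \lor \Box_T^{n+1}\bot] = [\sigma_n^+]$.
In both theories a $\Sigma_1$ sentence is true exactly when it is provable, and $\Box_T^{n+1}\bot$ is false.
So $\sigma_n$ and $\sigma_n^+$ have the same truth value.
The second map is obtained in the same way from $e^{-1}$.
\end{proof}

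By the recursion theorem, from an index of a recursive map $g$ on $\Sigma_1$ sentences one can compute a $\Sigma_1$ sentence $\nu$ with $\PA \vdash \nu \leftrightarrow g(\nu)$.
Hence from any $\Sigma_1$ sentence $\sigma$ we can compute a $\Sigma_1$ sentence $\nu_\sigma$ such that $\PA \vdash \nu_\sigma \leftrightarrow \exists x\, \theta_\sigma(x)$, where $\theta_\sigma(x)$ is the $\Delta_0$ formula
\[
\text{$x$ is the least witness of $\sigma$, and $\nu_\sigma^+$ has no witness up to $x$.}
\]
Suppose that $\sigma$ is true.
If $\nu_\sigma^+$ had a witness up to $|\sigma|$, then $\nu_\sigma^+$ would be true and $\nu_\sigma$ false.
So $\theta_\sigma(|\sigma|)$ holds, $\nu_\sigma^+$ is true, and $|\nu_\sigma^+| > |\sigma|$.

Now let $\sigma$ and $\sigma'$ be arbitrary $\Sigma_1$ sentences, and write $\mu = \nu_\sigma^+$ and $\mu' = \nu_{\sigma'}^+$.
By the recursion theorem again, we compute $\Sigma_1$ sentences $\tau_0$ and $\tau_1$ expressing the following:
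\begin{itemize}
\item[$\tau_0$:] $\mu$ and $\mu'$ hold, $y = F_U(|\mu|,|\mu'|)$ exists, and $\tau_0^-$ has no witness up to $y$;
\item[$\tau_1$:] $\mu$ and $\mu'$ hold, $y = F_U(|\mu|,|\mu'|)$ exists, and $\tau_0^-$ has a witness up to $y$.
\end{itemize}
Let $\pi$ be the $\Pi_2$ sentence
\[
\forall x\, \exists z\, \bigl(\theta_{\sigma'}(x) \to \text{$z$ is a witness of $\tau_0^-$ or of $\tau_1^-$}\bigr).
\]

\begin{cl}\label{bound}
If $\sigma$ and $\sigma'$ are true and $T \vdash_k \pi$, then $F_U(|\sigma|,|\sigma'|) < F_T(k, |\sigma'|)$.
\end{cl}
\begin{proof}
The sentences $\mu$ and $\mu'$ are true, and $y = F_U(|\mu|,|\mu'|) \geq F_U(|\sigma|,|\sigma'|)$.
If $\tau_0^-$ had a witness up to $y$, then $\tau_0^-$ would be true and $\tau_0$ false.
So it has none, and therefore $\tau_1$ and $\tau_1^-$ are false.
Since $\theta_{\sigma'}(|\sigma'|)$ holds, $\tau_0^-$ has a witness up to $F_T(k,|\sigma'|)$.
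Hence $y < F_T(k,|\sigma'|)$.
\end{proof}

\begin{cl}\label{eta}
There is a sentence $\eta$, depending only on $\sigma$, such that $T \vdash \nu_\sigma \to \Box_T \eta$ and $T \vdash \eta \to \pi$.
If $e$ is recursive, then $\eta$ can be computed from $\sigma$.
\end{cl}
\begin{proof}
Let $\gamma$ be the sentence ``if $\mu$ holds, then $F_U(|\mu|, \cdot)$ is total''.
By Lemma \ref{F}.1 and $\Sigma_1$-completeness, $U \vdash \mu \to \Box_U \gamma$.
Clearly $U \vdash \gamma \land \mu \land \mu' \to \tau_0 \lor \tau_1$.
Choose $\gamma^*$ with $e[\gamma^*] = [\gamma]$.
By Claim \ref{transfer},
\[
T \vdash \nu_\sigma \to \Box_T\gamma^*, \qquad
T \vdash \gamma^* \land \nu_\sigma \land \nu_{\sigma'} \to \tau_0^- \lor \tau_1^-.
\]
Since $\nu_\sigma$ is $\Sigma_1$, the sentence $\eta = \gamma^* \land \nu_\sigma$ is as required.
\end{proof}

We prove Clause 1.
By Claim \ref{eta}, $T$ proves $\forall x \exists k\, (\theta_\sigma(x) \to T \vdash_k \pi)$.
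This sentence does not mention $\eta$, and is computable from $\sigma$ and $\sigma'$.
Let $r(\sigma,\sigma')$ be the number that Lemma \ref{F}.2 assigns to it.
If $\sigma$ is true, then $T \vdash_k \pi$ for $k = F_T(r(\sigma,\sigma'),|\sigma|)$.
So (\ref{weak}) follows from Claim \ref{bound}.

We prove Clause 2.
Let $c(k)$ be the least $k'$ such that, for all sentences $\varphi$ and $\psi$, $T \vdash_k \varphi$ and $T \vdash_k \varphi \to \psi$ imply $T \vdash_{k'} \psi$.
The function $c$ is monotone, and it is provably total in $\PA$ by collection.
From $\sigma$ and $\sigma'$ we can now compute a number $k$ with $T \vdash_k \eta \to \pi$.
Let $q(\sigma)$ be the maximum of these numbers over all pairs of $\Sigma_1$ sentences whose G\"odel numbers do not exceed that of $\sigma$.
Then
\[
T \vdash_{\max\{q(\sigma), q(\sigma')\}} \eta \to \pi.
\]
By Claim \ref{eta}, $T$ proves
\[
\forall x\, \exists k\, \bigl(\theta_\sigma(x) \to \exists m \geq \num{q(\sigma)}\, (T \vdash_m \eta \ \land\ k = c(m))\bigr).
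\]
Let $r(\sigma)$ be the maximum of $c(q(\sigma))$ and the number that Lemma \ref{F}.2 assigns to this sentence.
If $\sigma$ is true, there is $m \geq q(\sigma)$ with $T \vdash_m \eta$ and $c(m) \leq F_T(r(\sigma),|\sigma|)$.
Hence $T \vdash_k \pi$ for
\[
k = c(\max\{m, q(\sigma')\}) \leq \max\{F_T(r(\sigma),|\sigma|),\, r(\sigma')\}.
\]
So (\ref{growth}) follows from Claim \ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Theorem \ref{iso}.
Conversely, let $e$ be a recursive isomorphism.
If one of the theories is $\Sigma_1$-ill, then (I) holds by Corollary \ref{ill}.
Otherwise (S) holds by Theorem \ref{nec}.2, applied to $e$ and to $e^{-1}$.
\end{proof}

Our last result extends Kolmakov's separation \cite{Kol} of $\Box$ and $\Box\Box$ up to isomorphism to all powers.

\begin{cor}[Iterated provability predicates]\label{powers}
Let $T$ be $\Sigma_1$-sound.
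The Lindenbaum algebra of $T$ with the operator $\Box_T^m$ and the same algebra with the operator $\Box_T^n$ are not isomorphic, whenever $1 \leq m < n$.
\end{cor}
\begin{proof}
Let $T^{1} = T$, and let $T^{l+1}$ be $T$ with the predicate $\PR_T(\gn{\PR_{T^l}(\dot{x})})$.
Each $T^l$ is a $\Sigma_1$-sound theory with the same theorems as $T$, and its operator is $\Box_T^l$.
Write $F_l$ for $F_{T^l}$.
We regard $\Sigma_1$ sentences as $\Pi_2$ sentences with a dummy quantifier.

By collection, there is a monotone, $\PA$-provably total function $c$ with $c(k) \geq k$ such that, for $1 \leq l < m$, $T^{l+1} \vdash_k \varphi$ implies $T \vdash_{c(k)} \Box_{T^l}\varphi$.
Put $E(k) = F_T(c(k),c(k)) + k$.
Then $T^{l+1} \vdash_k \varphi$ implies $T^l \vdash_{E(k)} \varphi$.
So, with $E^m$ denoting the $m$-th iterate,
\[
F_m(k,0) \leq F_T(E^{m-1}(k), 0) \leq E^m(k).
\]
On the other hand, by Lemma \ref{F}.1, $\PA$ proves that for every $k$ the existence of $E(k)$ is $T$-provable.
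By induction on $l$ and $\Sigma_1$-completeness, $\PA$ proves that for every $k$ the sentence $\exists y\, (y > E^l(k))$ is $T^l$-provable.
Hence there is a $\PA$-provably total function $g$ with $E^n(k) < F_n(g(k),0)$ for all $k$.

Suppose that the algebras are isomorphic.
Apply (\ref{weak}) with a fixed $\sigma'$ such that $|\sigma'| = 0$.
We get a recursive function $r$ with
\[
F_n(|\sigma|,0) \leq E^m\bigl(F_m(r(\sigma),|\sigma|)\bigr)
\]
for all true $\Sigma_1$ sentences $\sigma$.
For a $\Sigma_1$ sentence $\nu$, let the $\Sigma_1$ sentence $\nu^*$ say that $\nu$ holds and $g(|\nu|)$ exists.
Then $T$ proves that if $\nu$ holds, $F_m(r(\nu^*),|\nu^*|)$ exists.
By Lemma \ref{F}.2 we can compute $r'(\nu)$ such that $F_m(r(\nu^*),|\nu^*|) \leq F_T(r'(\nu),|\nu|)$ whenever $\nu$ is true.
Since $\Sigma_1$ truth is undecidable, some true $\nu$ satisfies $|\nu| \geq r'(\nu)$.
For $k = |\nu|$ we have $|\nu^*| \geq g(k)$, and so
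\[
E^n(k) < F_n(|\nu^*|,0) \leq E^m(F_T(k,k)) \leq E^{m+1}(k) \leq E^n(k).
\]
This is a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} identifies what the provability operator of a theory retains under effective translation.
For a $\Sigma_1$-ill theory, it retains only the height and the failure of $\Sigma_1$-soundness.
For a $\Sigma_1$-sound theory, it retains exactly the growth of $F_T$ in the sense of Definition \ref{order}.
By Corollary \ref{powers}, this invariant depends on the provability predicate as well as on the set of theorems.

Two questions remain open.
First, we have not classified the algebras of $\Sigma_1$-sound theories up to \emph{abstract} isomorphism.
For that relation, (\ref{growth}) in both directions is sufficient and (\ref{weak}) in both directions is necessary.
The difference is whether the inner bound may depend on $\sigma'$.
Recursiveness of the isomorphism was used only to compute $\eta$ in Claim \ref{eta}, and we do not know whether isomorphic provability algebras are always recursively isomorphic.
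Second, Theorem \ref{auto} shows that every sentence fixed by all automorphisms of $\DA_T$ is decided by $T + \Rfn_T$.
We do not know whether every such sentence is equivalent to a Boolean combination of iterated consistency statements.

\end{document}
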